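\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\numberwithin{equation}{section}

\title[Recovery of reaction diffusion systems]{Recovery of nonlinear terms for reaction diffusion systems with unequal diffusivities from one boundary patch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the identification of a system of reaction diffusion equations in dimension $n\geq2$, with any number of species and arbitrary positive diffusion constants. The initial state is zero, and both the inputs and the flux measurements are confined to one arbitrary open subset of the boundary. We prove that these data determine the diffusion constants and, up to the natural gauge, every smooth reaction term $F(t,x,u)$ at all states that the inputs produce. This is all the information that the data contain. No sign, growth, smallness or analyticity condition is imposed, and no part of $F$ is assumed known. Lipschitz reaction terms that vanish at zero are determined everywhere. The main step is uniqueness, from the same local data, of a time-dependent coupling matrix between species that diffuse at different rates.
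\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement}
Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open set with smooth boundary and outward unit normal $\nu$. Let $\Gamma$ be any nonempty open subset of $\partial\Omega$, let $T>0$ and put $\Omega_T=(0,T)\times\Omega$. For $u=(u_1,\dots,u_m)$ we study the system
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
\partial_tu-D\Delta u+F(t,x,u)=0&\mbox{in }\Omega_T,\\
u=g&\mbox{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=0&\mbox{in }\Omega.
\end{array}\right.
\end{equation}
Here $D=\operatorname{diag}(d_1,\dots,d_m)$ has positive constant entries, $F\in C^\infty([0,T]\times\overline\Omega\times\R^m;\R^m)$, and $g$ is supported in $(0,T]\times\Gamma$. We ask what the local Dirichlet-to-Neumann (DN) map $g\mapsto D\partial_\nu u|_{(0,T)\times\Gamma}$ says about $D$ and $F$.

\subsection{Motivations}
Most reaction diffusion models in chemistry, ecology and combustion involve several species moving at different rates. The difference is often the point of the model, as in Turing's mechanism of pattern formation. The kinetics $F$ is usually the least well known ingredient. An experimenter cannot prepare arbitrary interior states, and has access to only a small part of the boundary. This leads to the problem above.

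\subsection{Known results}
For a single equation, Isakov \cite{I1} recovered $F(x,u)$ by linearization, using arbitrary initial states and final observations. Choulli and Kian \cite{CK} removed the final observations. The case of zero initial data is \cite[Problem 9.6]{I2}. Kian and Uhlmann \cite{KU} solved it, with a stability estimate, for $m=1$ and $\Gamma=\partial\Omega$, under the conditions $F(t,x,0)=0$ and $u\,\partial_u^2F\leq0$. Their paper is our starting point. The gauge that appears when $F(t,x,0)\neq0$ was studied in \cite{KLL}.

Feizmohammadi, Kian and Uhlmann \cite{FKU} treated arbitrary open subsets of the boundary. They recovered scalar nonlinearities that have no linear part and are determined by their Taylor series, and they solved the linearized problem for a time-dependent potential. Uniqueness for an unknown time-dependent potential is proved in \cite{CK,Bu} under geometric conditions on the boundary sets. For various inverse problems for parabolic systems, see \cite{BK,DLZ,KR}.

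The elliptic Calder\'on problem with data on one arbitrary patch was recently solved for $n\geq3$ in \cite{O}. The method was simplified and extended in \cite{CFKU}, and Feizmohammadi and Krupchyk \cite{FK} gave a different proof in the isotropic case. These results concern elliptic operators and do not apply to coefficients that depend on time. Linearizing \eqref{eq1} produces such coefficients even when $F$ is autonomous.

\subsection{Preliminary properties}
Let $\mathcal G=C_0^\infty((0,T]\times\Gamma;\R^m)$, with the $C^2$ norm, and let $X=W^{2,1}_{n+3}(\Omega_T)^m$. We call $g\in\mathcal G$ \emph{admissible} if \eqref{eq1} has a solution $u^g\in X$. By the linear theory of \cite{LSU} and the implicit function theorem, this solution is unique and smooth for $t>0$, the admissible inputs form an open set, and $g\mapsto u^g$ is smooth on that set. If $\partial_uF$ is bounded, every input is admissible. We put
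$$\mathcal N_{D,F}(g)=D\partial_\nu u^g|_{(0,T)\times\Gamma}.$$
When $F=Q(t,x)u$ with a bounded real matrix $Q$, not necessarily smooth, we denote this map by $\Lambda_{D,Q}$. The set reached by a family $\mathcal U$ of admissible inputs is
$$\mathcal R_{D,F}(\mathcal U)=\{(t,x,u^g(t,x)):\ (t,x)\in\Omega_T,\ g\in\mathcal U\}.$$

Besides standard parabolic regularity, we use two classical facts about a solution of $(\partial_t-D\Delta+Q)u=0$ in $(s,t)\times W$. Here $Q$ is bounded, $0\leq s<t\leq T$, $W$ is open and connected, and $W_0\subset W$ is open and nonempty.

\noindent(P1) If $u=0$ in $(s,t)\times W_0$, then $u=0$.

\noindent(P2) If $W$ is bounded and smooth and $u=0$ on $(s,t)\times\partial W$, then
$$\norm{u(t)}_{L^2(W)}\leq e^{C/(t-s)}\norm{u}_{L^2((s,t)\times W_0)},$$
with $C$ independent of $s$, $t$ and $u$.

They follow from the scalar Carleman estimates of \cite{SS} and \cite{FI}, respectively. One applies the estimate to each component with the same weight and absorbs the coupling.

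\subsection{Main results}

\begin{theorem}\label{t1}
For $j=1,2$, let $D_j$ and $F_j$ be as in \eqref{eq1}. Let $\mathcal U\subset\mathcal G$ be a nonempty connected open set of inputs admissible for both systems. The following are equivalent.

\noindent{\rm(i)} $\mathcal N_{D_1,F_1}=\mathcal N_{D_2,F_2}$ on $\mathcal U$.

\noindent{\rm(ii)} $D_1=D_2$, and there is $\varphi\in X$, smooth for $t>0$, with
$$\varphi|_{t=0}=0,\qquad\varphi|_{(0,T)\times\partial\Omega}=0,\qquad\partial_\nu\varphi|_{(0,T)\times\Gamma}=0,$$
such that, for all $(t,x,z)\in\mathcal R_{D_1,F_1}(\mathcal U)$,
\begin{equation}\label{gauge}
F_1(t,x,z)=F_2(t,x,z+\varphi(t,x))+(\partial_t-D_1\Delta)\varphi(t,x).
\end{equation}
The set $\mathcal R_{D_1,F_1}(\mathcal U)$ is open. If $0\in\mathcal U$ and $F_j(t,x,0)=0$ for $j=1,2$, then $\varphi=0$.
\end{theorem}

\begin{theorem}\label{t2}
Assume that $\partial_uF_j$ is bounded and $F_j(t,x,0)=0$, $j=1,2$. If $\mathcal N_{D_1,F_1}=\mathcal N_{D_2,F_2}$ on $\mathcal G$, then $D_1=D_2$ and $F_1=F_2$ on $[0,T]\times\overline\Omega\times\R^m$.
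\end{theorem}

Both results rest on the following linear theorem.

\begin{theorem}\label{t3}
Let $Q_1,Q_2\in L^\infty(\Omega_T;\R^{m\times m})$, with $Q_1$ smooth on $(0,T]\times\overline\Omega$. If $\Lambda_{D,Q_1}=\Lambda_{D,Q_2}$, then $Q_1=Q_2$.
\end{theorem}

\subsection{Comments about the results}
Theorems \ref{t1} and \ref{t2} answer Isakov's question for general systems and with local data. The restriction to the reached set in Theorem \ref{t1} cannot be avoided. For instance, if $F=u^3$, the Keller--Osserman bound limits $|u^g(t,x)|$ independently of $g$, and $F$ can be changed above that level without changing the data. In contrast with \cite{KU}, we assume that $F$ is smooth and we do not prove stability.

The main difficulty is that the $d_a$ are different. The usual method for time-dependent coefficients uses solutions close to $e^{d_a|\tau|^2t+\tau\cdot x}$, $\tau\in\R^n$. The energy estimate that produces them with zero initial data holds for a coupled system only if $d_a$ is the largest diffusivity. For unequal diffusivities we know of no version of Theorem \ref{t3} in the literature, even with $\Gamma=\partial\Omega$.

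The proof extends the equality $Q_1=Q_2$ across the boundary of a ball. From the data we build an operator $\mathcal T$ that sends local solutions of the first system to local solutions of the second. We apply it to solutions of complex frequency $\zeta\in\C^n$. We first show that, at small scales, $\mathcal T$ amplifies them by at most $e^{\epsilon|\zeta|}$. Here we must rule out refraction from one species into another (Lemma \ref{flat}). We then turn this bound into decay of $\mathcal T-1$, using a $\bar\partial$-equation in $\zeta$. This equation couples frequencies of different lengths belonging to different species, so the weight in the estimate cannot be a function of $|\zeta|$. Lemma \ref{weight} constructs one weight that serves all species, whatever the ratios $d_a/d_b$. Both lemmas use $n\geq2$.

Several ideas are borrowed. The linearization is that of \cite{I1,KU}. Mixed kernels, transfer operators and the regularization $\log(1+e^x)$ are used for elliptic equations in \cite{O,CFKU}. The $\bar\partial$-equation goes back to \cite{NA,NH}. A maximum principle for it, with weights depending only on the real parts of the frequencies, is the main tool of \cite{FK}. Lemma \ref{bracket} is a form of H\"ormander's bracket condition \cite{Ho}. In Lemma \ref{flat} the heat flow plays the part of the Gaussian regularization in \cite{Ta}.

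\subsection{Outline}
Section 2 derives Theorems \ref{t1} and \ref{t2} from Theorem \ref{t3}. Section 3 studies a mixed heat kernel. Section 4 constructs the solutions of complex frequency, and Section 5 proves the decay estimate. Theorem \ref{t3} is proved in Section 6.

The dot product on $\C^n$ is bilinear and $\zeta^2=\zeta\cdot\zeta$. The standard bases of $\R^n$ and $\R^m$ are $(e_j)$ and $(\mathbf e_a)$. We write $B_R$ for the ball of radius $R$ about $0$, and $\langle z\rangle=(1+|z|^2)^{1/2}$.

\section{The uniqueness result for the nonlinear term}

\subsection{Linearization of the inverse problem}
For admissible $g$, put $Q^g=\partial_uF(\cdot,u^g)$. The derivative of $u^g$ in the direction $h\in\mathcal G$ solves
\begin{equation}\label{lin}
(\partial_t-D\Delta+Q)\dot u=0,\qquad\dot u|_{(0,T)\times\partial\Omega}=h,\qquad\dot u|_{t=0}=0
\end{equation}
with $Q=Q^g$. Hence $\mathcal N_{D,F}'(g)=\Lambda_{D,Q^g}$.

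\begin{lem}\label{lD}
If $Q_1,Q_2$ are bounded and $\Lambda_{D_1,Q_1}=\Lambda_{D_2,Q_2}$, then $D_1=D_2$.
\end{lem}
\begin{proof}
In \eqref{lin} take $h=\phi(t/\epsilon^2)\chi(x)\mathbf e_a$, where $0\neq\phi\in C_0^\infty(0,1)$ and $\chi\in C_0^\infty(\Gamma)$ equals $1$ near a point $x_0$. By the maximum principle and Gronwall's lemma, $\dot u$ is bounded uniformly in $\epsilon$. Flatten the boundary near $x_0$. By local $W^{2,1}_{n+3}$ estimates, $\dot u(\epsilon^2t,x_0+\epsilon x)$ and its spatial gradient converge locally uniformly up to the boundary. The limit is the bounded solution of $\partial_tw=D\Delta w$ in a half-space, with zero initial value and boundary value $\phi(t)\mathbf e_a$. Its flux is $\sqrt{d_a}\,\partial_t^{1/2}\phi\,\mathbf e_a$, which determines $d_a$.
\end{proof}

\begin{lem}\label{lR}
If $\mathcal U$ is open, so is $\mathcal R_{D,F}(\mathcal U)$. If $\partial_uF$ is bounded, then $\mathcal R_{D,F}(\mathcal G)=\Omega_T\times\R^m$.
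\end{lem}
\begin{proof}
Fix $(t_0,x_0)\in\Omega_T$. For bounded $Q$, the map $A_Q:h\mapsto\dot u(t_0,x_0)$ is onto $\R^m$. Indeed, let $e$ annihilate its range and let $G$ be the Dirichlet Green matrix. By Green's formula, the adjoint solution $e^TG(t_0,x_0;\cdot,\cdot)$ has zero Cauchy data on $(0,t_0)\times\Gamma$. Extending it by zero across $\Gamma$ and using (P1) backwards in time, we see that it vanishes. Its final value is $e^T\delta_{x_0}$, so $e=0$. The implicit function theorem now gives the first assertion.

For fixed $h$, the map $Q\mapsto A_Qh$ is weak-$*$ continuous on bounded subsets of $L^\infty$, because $X$ embeds compactly in $C(\overline{\Omega_T})^m$. By weak-$*$ compactness there is a finite dimensional space $E\subset\mathcal G$ on which $A_QA_Q^T\geq c>0$ whenever $\norm Q_\infty\leq\norm{\partial_uF}_\infty$. Given $z\in\R^m$, solve in $E$ the equation
$$g'=A_{Q^g}^T(A_{Q^g}A_{Q^g}^T)^{-1}(z-u^0(t_0,x_0)),\qquad g(0)=0.$$
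The right hand side is smooth and bounded, so $g(1)$ exists, and $u^{g(1)}(t_0,x_0)=z$.
\end{proof}

\subsection{Completion of the proof of Theorems \ref{t1} and \ref{t2}}
Assume (i). Differentiating and applying Lemma \ref{lD} and Theorem \ref{t3}, we get $D_1=D_2$ and $Q_1^g=Q_2^g$ for every $g\in\mathcal U$. By \eqref{lin}, the derivative of $g\mapsto u_2^g-u_1^g$ vanishes. Thus $\varphi=u_2^g-u_1^g$ does not depend on $g\in\mathcal U$. It has the required initial and boundary values, and subtracting the two equations gives \eqref{gauge}.

Conversely, under (ii) the function $u_1^g+\varphi$ solves the second system with input $g$. So it equals $u_2^g$, and (i) follows. If $0\in\mathcal U$ and $F_j(t,x,0)=0$, then $\varphi=u_2^0-u_1^0=0$. The openness assertion and Theorem \ref{t2} follow from Lemma \ref{lR}.\qed

\section{The mixed heat kernel}

From now on we assume the hypotheses of Theorem \ref{t3} and write $P_j=\partial_t-D\Delta+Q_j$.

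\subsection{Reduction to a local statement}
Push $\partial\Omega$ outwards along a compact part of $\Gamma$ to get a larger smooth connected domain $\widetilde\Omega$. Extend $Q_1$ so that it remains bounded, and smooth for $t>0$. Put $Q_2=Q_1$ outside $\Omega$, and fix a ball $W_0\Subset\widetilde\Omega\setminus\overline\Omega$. Let $W\subset\widetilde\Omega$ be the largest connected open set containing $W_0$ such that $Q_1=Q_2$ on $(0,T)\times W$.

\begin{prop}\label{local}
Let $B=B(x_*,R_0)\subset W$, with $B(x_*,3R_0)\Subset\widetilde\Omega$. Then $\partial B\subset W$.
\end{prop}

This implies Theorem \ref{t3}. Indeed, if $W$ had a boundary point in $\widetilde\Omega$, we could take $x_*\in W$ close to it and $R_0=\operatorname{dist}(x_*,\partial W)$, and get a contradiction.

Let $U_j(t,s)$ be the Dirichlet propagator of $P_j$ on $L^2(\widetilde\Omega)^m$, with kernel $G_j(t,y;s,x)$. The kernels of the uncoupled equations are bounded by a multiple of the Gaussian with the largest diffusivity. Duhamel's series therefore gives
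\begin{equation}\label{gauss}
|G_j(t,y;s,x)|\leq C(t-s)^{-n/2}e^{-c_0|x-y|^2/(t-s)}.
\end{equation}

\begin{lem}\label{lH}
There are bounded operators $H(t,s)$, $0<s<t<T$, such that
\begin{equation}\label{semi}
H(t,s)=U_2(t,t')H(t',s')U_1(s',s),\qquad s\leq s'<t'\leq t.
\end{equation}
Their kernels are continuous, satisfy $|H(t,y;s,x)|\leq e^{C_0/(t-s)}$, and
\begin{equation}\label{cross}
H=G_1\ \mbox{ for }y\in W,\qquad H=G_2\ \mbox{ for }x\in W.
\end{equation}
\end{lem}
\begin{proof}
For $f\in C_0^\infty((0,T)\times W_0)^m$, let $u_j^f$ solve $P_ju=f$ in $(0,T)\times\widetilde\Omega$ with zero initial and boundary values. The trace of $u_1^f$ on $\partial\Omega$ belongs to $\mathcal G$. Replace $u_1^f$ inside $\Omega$ by the solution of $P_2u=0$ with the same trace. The fluxes match on $\Gamma$, so the result is $u_2^f$. Hence $u_1^f=u_2^f$ on $(0,T)\times W_0$.

Let $f$ be supported in $(0,s)\times W_0$. The states $u_1^f(s)$ are dense in $L^2(\widetilde\Omega)^m$, by duality and (P1). By (P2),
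$$\|u_2^f(t)\|\leq e^{C/(t-s)}\|u_1^f\|_{L^2((s,t)\times W_0)}\leq Ce^{C/(t-s)}\|u_1^f(s)\|.$$
So $H(t,s)u_1^f(s)=u_2^f(t)$ defines a bounded operator, and \eqref{semi} holds. Dividing $(s,t)$ into three equal parts in \eqref{semi} and using \eqref{gauss}, we get a continuous kernel with the stated bound.

By construction $H=G_1$ for $y\in W_0$. For $f$ as above we also have
$$\int H(t,s')f(s')\,ds'=H(t,s)u_1^f(s)=\int U_2(t,s')f(s')\,ds',$$
so $H=G_2$ for $x\in W_0$. By \eqref{semi}, the entries of the kernel satisfy
\begin{equation}\label{Heq}
\begin{aligned}
(\partial_t-d_a\Delta_y)H_{ab}&=-(Q_2(t,y)H)_{ab},\\
(-\partial_s-d_b\Delta_x)H_{ab}&=-(HQ_1(s,x))_{ab}.
\end{aligned}
\end{equation}
Applying (P1) in $W$ to the columns of $H-G_1$ and to the rows of $H-G_2$ gives \eqref{cross}.
\end{proof}

\subsection{A bracket condition}
The next lemma replaces the second derivative test at a maximum. We will use it twice.

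\begin{lem}\label{bracket}
For $k\in\mathbb N$ and $j$ in a finite set, let $p_j=p_{j,k}(Z,\Theta)$ be complex polynomials of degree at most two on $\R^N\times\C^N$, whose second derivatives tend to $0$ as $k\to\infty$. Let $w_k$ be $L^2$ functions on balls that exhaust $\R^N$. Assume that $p_j(Z,\partial_Z)w_k\to0$ in $L^2_{loc}$, that
$$\limsup_k\norm{w_k}_{L^2(B_R)}\leq CR^C\quad(R\geq1),$$
and that $\liminf_k\norm{w_k}_{L^2(B_R)}>0$ for some $R$. Let $A_k\to\infty$. Then, along a subsequence, there are $\Xi_k\in\R^N$ such that at the point $(0,i\Xi_k)$, with $n_j=1+|\nabla p_j|$,
\begin{equation}\label{br}
|p_j|\leq A_kn_j,\qquad\re\big(\nabla_Zp\cdot\overline{\nabla_\Theta p}\big)\geq-o(1)\sum_j|c_j|^2n_j^2
\end{equation}
for all $j$ and all $p=\sum c_jp_j$, $c_j\in\C$. The term $o(1)$ does not depend on the $c_j$.
\end{lem}
\begin{proof}
Otherwise there is $\epsilon>0$ such that, for large $k$, every $\Xi\in\R^N$ has one of the following properties at $(0,i\Xi)$:

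(a) $|p_j|>A_kn_j$ for some $j$;

(b) $\re(\nabla_Zp\cdot\overline{\nabla_\Theta p})\leq-\epsilon$ for some $(c_j)$ with $\sum|c_j|^2n_j^2=1$.

\noindent Fix $R\geq4$ and $\chi\in C_0^\infty(B_{1/R})$ with $\norm\chi_{L^2}=(2\pi)^{-N/2}$. Put
$$V(Z,\Xi)=\int\chi(Z-Z')e^{-i\Xi\cdot Z'}w_k(Z')\,dZ'.$$
By Plancherel's theorem, $\norm V_{L^2(B_r\times\R^N)}$ lies between the norms of $w_k$ in $L^2(B_{r-1})$ and in $L^2(B_{r+1})$. Likewise $\nabla_ZV$ is bounded in $L^2(B_R\times\R^N)$ as $k\to\infty$.

Let $\ell_j$ be the first order Taylor polynomial of $p_j(Z,i\Xi+\Theta)$ at $(0,0)$, viewed as an operator with $\Theta=\partial_Z$. Multiply the equation for $w_k$ by $e^{-i\Xi\cdot Z}$ and convolve with $\chi$. The quadratic part of $p_j$ does not depend on $\Xi$ and contributes $o(1)$. Commuting $Z$ with the convolution replaces $\chi$ by $Z\chi$. Therefore
\begin{equation}\label{ellV}
\norm{n_j^{-1}\ell_jV}_{L^2(B_R\times\R^N)}\leq CR^{-1}\norm{w_k}_{L^2(B_{2R})}+o(1).
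\end{equation}
In case (a) we have $A_k|V|\leq|n_j^{-1}\ell_jV|+R|V|+|\nabla_ZV|$ on $B_R$. So these $\Xi$ contribute $o(1)$ to the norm of $V$.

In case (b) let $\ell=\sum c_j\ell_j$. Then $[\ell^*,\ell]=-2\re(\nabla_Zp\cdot\overline{\nabla_\Theta p})\geq2\epsilon$, so $\norm{\ell f}^2\geq2\epsilon\norm f^2$ for $f\in C_0^\infty$. Apply this to $V(\cdot,\Xi)$ times a cutoff in $B_R$ that equals $1$ on $B_{R/2}$ and has gradient $O(1/R)$. Integrate in $\Xi$ and use \eqref{ellV}. For $M(R)=\limsup_k\norm{w_k}_{L^2(B_R)}$ we obtain
$$M(R/4)\leq C_\epsilon R^{-1}M(2R),\qquad R\geq4.$$
Since $M$ grows polynomially, iteration gives $M=0$. This is a contradiction.
\end{proof}

\subsection{The short time exponent}
Define
$$\Phi^\sharp(t,x,y)=\limsup_{(t',h,x',y')\to(t,0^+,x,y)}h\log|H(t',y';t'-h,x')|,$$
and let $\Phi(x,y)$ be the upper semicontinuous envelope of $\sup_{0<t<T}\Phi^\sharp$. By Lemma \ref{lH} and \eqref{gauss},
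\begin{equation}\label{apr}
\Phi\leq C_0,\qquad\Phi(x,y)\leq-c_0|x-y|^2\quad\mbox{if }x\in B\mbox{ or }y\in B.
\end{equation}

We call an upper semicontinuous function $\Phi(x,y)$, with values in $[-\infty,\infty)$, a \emph{subsolution} if it has the following property. Whenever $\Psi(h,x,y)$ is smooth and $\Phi/h-\Psi$ has a finite local maximum at a point with $h>0$, there are indices $a,b$ and vectors $\zeta,\omega\in\C^n$ such that, at that point,
\begin{equation}\label{sub1}
\re\zeta=\nabla_x\Psi,\quad\re\omega=\nabla_y\Psi,\quad d_b\re\zeta^2=d_a\re\omega^2=\partial_h\Psi,
\end{equation}
and the Hessian of $\Psi$ satisfies, for all $\alpha,\beta\in\C$,
\begin{equation}\label{sub2}
\Psi''(V,\overline V)\geq0,\qquad V=(-\alpha-\beta,\ 2d_b\alpha\zeta,\ 2d_a\beta\omega).
\end{equation}
This notion is symmetric in $x$ and $y$. It is invariant under rigid motions and under $\Phi\mapsto r^{-2}\Phi(r\cdot,r\cdot)$. Since \eqref{sub1} bounds $\zeta$ and $\omega$, the condition is closed in the first and second derivatives of $\Psi$. We may assume that maxima are strict, by adding a quartic term to $\Psi$. It follows, as in \cite[Section 6]{CIL}, that upper relaxed limits of subsolutions that are locally uniformly bounded above are subsolutions.

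\begin{lem}\label{lsub}
$\Phi$ is a subsolution in $\widetilde\Omega\times\widetilde\Omega$.
\end{lem}
\begin{proof}
A strict local maximum point of $\Phi/h-\Psi$ is a limit, in the variables $(h,x,y)$, of local maximum points of $\Phi^\sharp/h-\Psi-\eta/(t(T-t))$ with $\eta\downarrow0$. So it suffices to prove \eqref{sub1}--\eqref{sub2} at a strict local maximum $Y_0$ of $\Phi^\sharp/h-\Psi$, where $\Psi$ now depends on $Y=(t,h,x,y)$.

Put $H_k(Y)=H(t,y;t-\epsilon_kh,x)$. Choose $\epsilon_k\downarrow0$ so that $\epsilon_k\log|H_k|$ tends to $(\Phi^\sharp/h)(Y_0)$ along some sequence converging to $Y_0$. Interior estimates for the two equations \eqref{Heq}, on parabolic cylinders of radius $\epsilon_k$, give
$$|H_k(Y)|\leq\epsilon_k^{-C}\norm{H_k}_{L^2(B(Y,\sqrt{\epsilon_k}))}.$$
Hence the maximum of $Y\mapsto\|e^{-\Psi/\epsilon_k}H_k\|_{L^2(B(Y,\sqrt{\epsilon_k}))}$ over a small closed ball about $Y_0$ is attained at points $Y_k\to Y_0$.

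Write $Y=Y_k+\sqrt{\epsilon_k}Z$, and let $\Psi_k$ be the second order Taylor polynomial of $\Psi$ at $Y_k$. Then $(\Psi-\Psi_k)/\epsilon_k\to0$ for bounded $Z$. Normalize $e^{-\Psi_k/\epsilon_k}H_k$ to have norm one in $L^2(|Z|<1)$. By maximality it satisfies the growth condition of Lemma \ref{bracket}. Along a subsequence, one of its entries $w_k$, with indices $(a,b)$, has norm bounded below. Put $\Pi=\nabla\Psi(Y_k)+\sqrt{\epsilon_k}(\Psi''(Y_k)Z+\Theta)$. By \eqref{Heq}, Lemma \ref{bracket} applies with
$$p_1=\epsilon_k^{-1/2}(d_b\Pi_x^2-\Pi_h),\qquad p_2=\epsilon_k^{-1/2}(d_a\Pi_y^2-\Pi_h-\epsilon_k\Pi_t)$$
and $A_k=\epsilon_k^{-1/4}$. Here $n_1\leq C(1+|\Pi_x|)$ and $n_2\leq C(1+|\Pi_y|)$, and $\re\Pi=\nabla\Psi(Y_k)$ at $(0,i\Xi_k)$. The bounds on $\re p_j$ in \eqref{br} show that $\Pi_x$ and $\Pi_y$ stay bounded, and that their limits $\zeta$ and $\omega$ satisfy \eqref{sub1}. Since $\nabla_Zp_j=\Psi''(Y_k)\nabla_\Theta p_j$, the second part of \eqref{br} gives \eqref{sub2}.
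\end{proof}

Suppose that a smooth function $\phi(x,y)$ touches a subsolution from above at an interior point. Taking $\Psi=\phi/h$ and $h=1$, we get
\begin{equation}\label{shell}
\begin{aligned}
\re\zeta&=\nabla_x\phi,&|\im\zeta|^2&=|\nabla_x\phi|^2+\phi/d_b,\\
\re\omega&=\nabla_y\phi,&|\im\omega|^2&=|\nabla_y\phi|^2+\phi/d_a.
\end{aligned}
\end{equation}
With $V'=(V_x,V_y)=(2d_b\alpha\zeta,2d_a\beta\omega)$ and $\sigma=\alpha+\beta$, we also get
\begin{equation}\label{form}
\mathcal Q_\phi:=\phi''(V',\overline{V'})+2\re(\bar\sigma\,\nabla\phi\cdot V')+2\phi|\sigma|^2\geq0.
\end{equation}

Let $\rho(x)=|x-x_*|-R_0$ be the signed distance to $\partial B$.

\begin{lem}\label{cone}
There are $A,c,\delta>0$ such that
$$\Phi(x,y)\leq A\rho(x)_+\rho(y)_+-c|x-y|^2\qquad\mbox{if }\rho(x),\rho(y)\leq\delta.$$
\end{lem}
\begin{proof}
Let $c\in(0,c_0]$ be small, depending only on $c_0$ and $D$. We first show that
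\begin{equation}\label{hopf}
\Phi\leq C_1\rho(x)-c|x-y|^2\qquad\mbox{if }0\leq\rho(x)\leq R_0,\ \rho(y)<R_0.
\end{equation}
Let $g(x)=\lambda(1-e^{-\lambda(\rho(x)+\eta)})$, with $\lambda$ large and $\eta>0$ small. Let $\pi(y)\geq0$ be smooth on $\{\rho<R_0\}$ and tend to $\infty$ at its boundary. Consider $\Phi-g+c|x-y|^2-\eta\pi$ for $-\eta\leq\rho(x)\leq R_0$. By \eqref{apr}, it is nonpositive when $\rho(x)=-\eta$ or $\rho(x)=R_0$.

If its maximum $\kappa$ is positive, then $\phi=g-c|x-y|^2+\eta\pi+\kappa$ touches $\Phi$ from above at an interior point. There $g$ and $|\phi|$ are bounded independently of $\lambda$ and $\eta$, so $e^{-\lambda(\rho(x)+\eta)}\geq1/2$. By \eqref{shell}, $|\zeta|\leq C\lambda^2$ and $|\zeta\cdot\nabla\rho(x)|\geq\lambda^2/4$. With $\alpha=1$ and $\beta=0$ we find $\mathcal Q_\phi\leq-\lambda^7/C+C\lambda^6<0$, against \eqref{form}. Letting $\eta\to0$ proves \eqref{hopf} with $C_1=\lambda^2$. The same bound holds with $x$ and $y$ exchanged.

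Now take $\delta$ small and $A=C_1/\delta$. On the compact set $\{0\leq\rho(x),\rho(y)\leq\delta\}$ consider
$$\phi_\eta=AXY-c|x-y|^2,\qquad X=\rho(x)+\eta,\quad Y=\rho(y)+\eta.$$
By \eqref{hopf}, $\Phi\leq\phi_\delta$ on this set and $\Phi\leq\phi_0$ on its boundary. If the lemma fails, the least $\eta\geq0$ with $\Phi\leq\phi_\eta$ is positive, and $\phi=\phi_\eta$ touches $\Phi$ at an interior point. By symmetry we may assume $Y\leq X$ there.

Put $p=2d_b\zeta\cdot\nabla\rho(x)$ and $q=2d_a\omega\cdot\nabla\rho(y)$. The term $-c|x-y|^2$ contributes $-2c|V_x-V_y+\sigma(x-y)|^2$ to $\mathcal Q_\phi$. Hence
\begin{equation}\label{prod}
\mathcal Q_\phi\leq2A\re\big[(\alpha p+\sigma X)\overline{(\beta q+\sigma Y)}\big]+AY\rho''(V_x,\overline{V_x})+AX\rho''(V_y,\overline{V_y}).
\end{equation}
If $\Delta_0=(p+X)(q+Y)-XY$ is not zero, the choice
\begin{equation}\label{ab}
\alpha=(q+X+Y)/\Delta_0,\qquad\beta=-(p+X+Y)/\Delta_0
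\end{equation}
makes the two factors in the bracket equal to $1$ and $-1$.

Let $S=AY+X\leq2AX$. In the rest of the proof $C$ depends only on $D$. From $d_b|\nabla_x\phi|^2+\phi\geq0$ and the smallness of $c$ we get $c|x-y|^2\leq CS^2$, that is, $c|x-y|\leq C\sqrt cS$. Then \eqref{shell} gives
$$|\zeta|\leq CS,\quad|\omega|\leq CAX,\quad\re(p+X)\geq S/C,\quad\re(q+Y)\geq AX/C.$$
Since $XY\leq SX/A$, we have $|\Delta_0|\geq SAX/C$ for large $A$. So \eqref{ab} gives $|V'|\leq C$, and $\mathcal Q_\phi\leq A(-2+C\delta/R_0)$. For small $\delta$ this contradicts \eqref{form}.
\end{proof}

\subsection{The exponent at small scales}
Let $\Phi_*(x,y)$ be the supremum of the numbers
$$\limsup_k\,r_k^{-2}\Phi(z_k+r_kO_kx^k,\ z_k+r_kO_ky^k),$$
taken over all sequences $r_k\downarrow0$, $(x^k,y^k)\to(x,y)$, $z_k\in\partial B$, and orthogonal matrices $O_k$ with $O_ke_1=\nabla\rho(z_k)$. By Lemma \ref{cone},
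\begin{equation}\label{star}
\Phi_*(x,y)\leq A(x_1)_+(y_1)_+-c|x-y|^2.
\end{equation}
As an upper relaxed limit, $\Phi_*$ is a subsolution on $\R^{2n}$. It is homogeneous of degree two. It is also invariant under $(x,y)\mapsto(x+v,y+v)$ for $v\perp e_1$, because $z_k+r_kO_kv$ is within $O(r_k^2)$ of $\partial B$.

\begin{lem}\label{flat}
We have $\Phi_*\leq0$, and $\Phi_*(x,y)<0$ for $x\neq y$.
\end{lem}
\begin{proof}
\emph{Step 1.} By \eqref{star}, the set $\{\Phi_*\geq0,\ x_1+y_1=1\}$ is compact modulo the translations above, and $x_1,y_1>0$ on it. If $\Phi_*$ is positive somewhere, then $\Phi_*/(x_1y_1)$ therefore has a positive maximum $A_*$ on $\{x_1,y_1>0\}$. Thus $\phi=A_*x_1y_1$ touches $\Phi_*$. Use \eqref{prod}--\eqref{ab} with $\rho(x)=x_1$, $X=x_1$, $Y=y_1$ and $c=0$. Since $\re p>0$ and $\re q>0$, the number $\Delta_0=pq(1+X/p+Y/q)$ is not zero. So $\mathcal Q_\phi=-2A_*<0$, a contradiction. Hence $\Phi_*\leq0$.

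\emph{Step 2.} Let $\Sigma=\{\Phi_*=0\}$, a closed set. Suppose that a linear form $\ell(x,y)=\xi\cdot x+\eta\cdot y$ vanishes at $Z_0\in\Sigma$ and is nonpositive on $\Sigma$ near $Z_0$. We claim that
\begin{equation}\label{snell}
d_b|\xi|^2=d_a|\eta|^2\quad\mbox{for some }a,b.
\end{equation}
Fix $K>0$ and put $\psi(Z)=\ell(Z)+K\ell(Z)^2-|Z-Z_0|^2$, where $Z=(x,y)$. In a small closed ball about $Z_0$ we have $\psi\leq-|Z-Z_0|^2$ on $\Sigma$. For $Z$ in this ball and $h>0$, consider
$$\Phi_*(Z)/h+\psi(Z)+h-h^2/\epsilon.$$
It equals $\epsilon/4$ at $(h,Z)=(\epsilon/2,Z_0)$, and its upper limit as $h\to0$ is at most $0$. So it has a positive maximum at some $(h_\epsilon,Z_\epsilon)$. As $\epsilon\to0$ we have $h_\epsilon\to0$, and every limit point of $Z_\epsilon$ lies in $\Sigma\cap\{\psi\geq0\}$. Hence $Z_\epsilon\to Z_0$.

Apply \eqref{sub1}--\eqref{sub2} to $\Psi=-\psi-h+h^2/\epsilon$. We have $\partial_h\Psi\geq-1$ and $(\re\zeta,\re\omega)\to-(\xi,\eta)$. So for small $\epsilon$ the vectors $\zeta,\omega$ are bounded independently of $K$. With $\alpha=1$ and $\beta=-1$, \eqref{sub2} reads $K|\ell(V')|^2\leq|V'|^2$. Taking the real part of $\ell(V')$ and letting $\epsilon\to0$, we get
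$$\min_{a,b}\big|d_b|\xi|^2-d_a|\eta|^2\big|^2\leq C/K.$$
Since $K$ is arbitrary, \eqref{snell} follows.

\emph{Step 3.} The set $\mathcal K=\{0\}\cup\{x-y:(x,y)\in\Sigma,\ x_1+y_1=1\}$ is compact and lies in $\{|z_1|<1\}$. Let $k(e)=\max_{z\in\mathcal K}e\cdot z\geq0$ for $e\in S^{n-1}$. Since $k(\pm e_1)<1$, the function
$$R(e)=\frac{|e+k(e)e_1|^2}{|e-k(e)e_1|^2}$$
is continuous. If $k(e)=0$, then $R(e)=1$. If $k(e)>0$, Step 2 applies to $\ell=e\cdot(x-y)-k(e)(x_1+y_1)$, because $\Sigma$ is a cone. Thus $R$ takes its values in the finite set $\{d_b/d_a\}$.

The sphere $S^{n-1}$ is connected and $R(e_2)=1$, so $R=1$. This means $k(e)\,e\cdot e_1=0$ for all $e$. By continuity $k=0$, so $\mathcal K=\{0\}$. By \eqref{star} and homogeneity, $\Sigma$ lies in the diagonal.
\end{proof}

\section{Solutions of complex frequency}

For $b\in\{1,\dots,m\}$ and $\zeta=\tau+i\xi\in\C^n$, put
$$E_\zeta^b(t,x)=e^{d_b\zeta^2t+\zeta\cdot x},\qquad\mu=d_b\re\zeta^2.$$
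We write $(a,\zeta')\sim(b,\zeta)$ if the two pairs have the same $(\tau,\mu)$, that is, if $|E^a_{\zeta'}|=|E^b_\zeta|$. In that case $|\zeta|$ and $|\zeta'|$ are both comparable to $|\tau|+|\mu|^{1/2}$.

\begin{prop}\label{cgo}
Let $q\in C_0^\infty(\R^{1+n};\R^{m\times m})$. For large $|\zeta|$ there are solutions $u_\zeta^b=E_\zeta^b(\mathbf e_b+r_\zeta^b)$ of $(\partial_t-D\Delta+q)u=0$, with $r_\zeta^b\to0$ in $C^1$ as $|\zeta|\to\infty$. They are locally Lipschitz in $\zeta$ with values in $C^1_{loc}$. For almost every $\zeta$,
\begin{equation}\label{dbar}
\bar\partial_\zeta u_\zeta^b=\int_{(a,\zeta')\sim(b,\zeta)}u_{\zeta'}^a\,d\mathfrak m_\zeta^b(a,\zeta'),
\end{equation}
where $\mathfrak m_\zeta^b$ is a $\C^n$-valued measure of total variation at most $J(\zeta)/|\zeta|$. For some $\delta\in(0,1)$ and all large $R$,
\begin{equation}\label{J}
\Big(R^{-2n}\int_{R<|\zeta|<4R}J^{4n}\Big)^{1/4n}\leq CR^{-\delta}.
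\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: construction.} Let $(\sigma,k)$ be dual to $(t,x)$ and put $\beta_a(k)=d_b\zeta^2-d_a(\zeta+ik)^2$. Let $\widetilde G$ be the diagonal Fourier multiplier with entries $(i\sigma+\beta_a)^{-1}$. Uniformly over unit cubes of $\R^{1+n}$,
\begin{equation}\label{cube}
\int|i\sigma+\beta_a(k)|^{-1}\,d\sigma\,dk\leq C|\zeta|^{-1/8}.
\end{equation}
To see this, let $(\sigma_0,k_0)$ be the center. The integral in $\sigma$ is at most $C|\re\beta_a|^{-1/8}|i\sigma_0+\beta_a|^{-1/8}$. On a unit cube, a polynomial $P$ of degree at most two satisfies $\int|P|^{-1/4}\leq C(\sup|P|)^{-1/4}$. We have $\sup|\re\beta_a|\geq c$ and
$$\sup|i\sigma_0+\beta_a|\geq c\big(|\re\beta_a(k_0)|+|\zeta+ik_0|\big)\geq c'|\zeta|.$$
For the last inequality, note that if $|\zeta+ik_0|/|\zeta|$ is small, then so is $|\tau|/|\zeta|$, and $\re\beta_a(k_0)\leq-c|\zeta|^2$. The Cauchy--Schwarz inequality now gives \eqref{cube}.

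Let $\mathcal X$ be the space of $\C^m$-valued functions $g$ supported in $\operatorname{supp}q$, with the norm $\sup\langle\sigma,k\rangle^{n+8}|\hat g|$. Multiplication by a smooth function is bounded on $\mathcal X$. By \eqref{cube} and the rapid decay of $\hat q$, the operators $\widetilde G:\mathcal X\to C^1$ and $q\widetilde G:\mathcal X\to\mathcal X$ have norm $O(|\zeta|^{-1/8})$.

The operator $G=E_\zeta^b\widetilde G(E_\zeta^b)^{-1}$ is a right inverse of $\partial_t-D\Delta$. It depends only on $(\tau,\mu)$, as a translation in $(\sigma,k)$ shows. For large $|\zeta|$ and smooth $f$, the equation $u+G(qu)=f$ has exactly one solution with $qu\in\mathcal X$. We define $u_\zeta^b$ by taking $f=E_\zeta^b\mathbf e_b$. Then $g=qu_\zeta^b/E_\zeta^b$ is bounded in $\mathcal X$, and $r_\zeta^b=-\widetilde Gg\to0$ in $C^1$.

\emph{Step 2: the $\bar\partial$-equation.} Integrating in $\sigma$, we see that the $a$-th entry of $G$ is convolution with the heat kernel of $\partial_t-d_a\Delta$ minus
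$$(2\pi)^{-n}\int_{\re\beta_a<0}E_{\zeta+ik}^a\,dk.$$
The domain of integration is the ball $|\xi+k|^2<|\tau|^2-\mu/d_a$, which may be empty. As $n\geq2$, this term is locally Lipschitz in $\zeta$ with values in $C^\infty(\R^{1+n})$. It is smooth in $\zeta$ off the null set $\{\mu=d_a|\tau|^2\}$. This gives the stated regularity of $u_\zeta^b$.

The integrand is holomorphic in $\zeta$, so $\bar\partial_\zeta$ acts only on the domain. Differentiate the equation for $u_\zeta^b$ and use the uniqueness in Step 1. The result is
$$\bar\partial_\zeta u_\zeta^b=-\frac1{2(2\pi)^n}\sum_a\int\overline{\nabla_\zeta\beta_a}\ \hat g_a(-\im\beta_a,k)\,u_{\zeta+ik}^a\,\delta_0(\re\beta_a)\,dk,$$
where $\delta_0$ is the Dirac mass. This is \eqref{dbar}, since $\re\beta_a=0$ means $(a,\zeta+ik)\sim(b,\zeta)$.

\emph{Step 3: size of the measure.} We must estimate
$$I_a=\int\big(|d_a-d_b||\zeta|+|k|\big)\langle\im\beta_a,k\rangle^{-n-8}\,\delta_0(\re\beta_a)\,dk.$$
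The measure $\delta_0(\re\beta_a)dk$ is carried by a sphere, of radius $R_a$ say. It gives mass at most $C/(1+R_a)$ to each unit ball. So the region $|k|+|\im\beta_a|\geq|\zeta|^{1/2}$ contributes $O(|\zeta|^{-2})$. Let $I_a'$ be the contribution of the complementary region.

The Jacobian of $k\mapsto(\re\beta_a,\im\beta_a)$ is $4d_a^2|\tau\wedge(\xi+k)|$, and its level sets are spheres of dimension $n-2$. The coarea formula gives
\begin{equation}\label{coarea}
I_a'\leq C\,\frac{1+|d_a-d_b||\zeta|}{|\tau\wedge\xi|}\qquad\mbox{if }|\tau\wedge\xi|\geq|\zeta|^{7/4}.
\end{equation}

Suppose $d_a\neq d_b$. Then $I_a'=0$ unless $|\zeta^2|\leq C|\zeta|^{3/2}$. In that case the identity $|\zeta|^4=|\zeta^2|^2+4|\tau\wedge\xi|^2$ and \eqref{coarea} give $I_a'\leq C/|\zeta|$.

Suppose $d_a=d_b$. Then $R_a=|\xi|$, so $I_a\leq C/(1+|\xi|)$. In polar coordinates $k=r\vartheta$, the measure is $d_a^{-1}r^{n-2}d\vartheta$ at $r=-2\xi\cdot\vartheta>0$, and $\im\beta_a=-2d_ar\,\tau\cdot\vartheta$. Hence also
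$$I_a\leq C\int_{S^{n-1}}\langle\tau\cdot\vartheta\rangle^{-1}d\vartheta\leq C\,\frac{\log(2+|\tau|)}{1+|\tau|}.$$

We may thus take $J\leq C\log|\zeta|$ everywhere, and $J\leq C|\zeta|^{-3/4}$ where both $|\tau\wedge\xi|$ and $|\zeta^2|$ exceed $|\zeta|^{7/4}$. After scaling, the rest of the annulus $R<|\zeta|<4R$ lies in sublevel sets of height $CR^{-1/2}$ of the nonzero polynomials $|\tau\wedge\xi|^2$ and $|\zeta^2|^2$. Its relative measure is therefore bounded by a negative power of $R$. This proves \eqref{J}.
\end{proof}

\section{Decay in the complex frequency}

Let $\mathcal C=(-1,1)\times B_1$, with variables $(t,y)$. We consider families $v^b(\cdot,\zeta)\in L^\infty(\mathcal C;\C^m)$, $1\leq b\leq m$, defined and locally Lipschitz in $\zeta$ for large $|\zeta|$, with the following properties.

\noindent(A1) $v^b=0$ where $y_1<-|y|^2/2$.

\noindent(A2) $|v^b|\leq e^{\epsilon_0|\zeta|}$.

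\noindent(A3) For some constants $\theta,C>0$,
$$\big|(\theta\partial_t+d_b\zeta^2-D(\nabla_y+\zeta)^2)v^b\big|\leq C(1+|v^b|).$$

\noindent(A4) For some $J$ satisfying \eqref{J}, almost every $\zeta$ and all $\chi\in L^\infty(\mathcal C)$,
$$\|\chi\bar\partial_\zeta v^b(\cdot,\zeta)\|_{L^2}\leq\frac{J(\zeta)}{|\zeta|}\sup_{(a,\zeta')\sim(b,\zeta)}\|\chi v^a(\cdot,\zeta')\|_{L^2}.$$

\begin{prop}\label{decay}
There are $\epsilon_0,\varrho\in(0,1)$, depending only on $n$ and $D$, such that every such family satisfies $|\zeta|\,\|v^b(\cdot,\zeta)\|_{L^2(\mathcal O)}\to0$ as $|\zeta|\to\infty$, where $\mathcal O=(-\varrho,\varrho)\times B_\varrho$.
\end{prop}

\subsection{A weight common to all species}
For a real function $L$ of $\zeta$ and $V\in\C^n$, we write
$$\partial L(V)=\sum_jV_j\partial_{\zeta_j}L,\qquad L''(V)=\sum_{j,l}V_j\overline{V_l}\,\partial_{\zeta_j}\partial_{\bar\zeta_l}L.$$
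Once $b$ is fixed, a function of $(\tau,\mu)$ is regarded as a function of $\zeta$.

\begin{lem}\label{weight}
There is a function $L(\tau,\mu)$ with the following properties for every $b$. It is smooth on $\C^n\setminus\{0\}$, and $e^L$ is positively homogeneous of degree one in $\zeta$. If $\zeta\neq0$ and $\eta\in\C^n$ satisfy $\re\eta=e_1$ and $\re(\zeta\cdot\eta)=0$, then the form
$$\mathcal L(V,\alpha)=L''(V)+|\partial L(V)+\alpha\bar\zeta_1|^2+\re(\bar\alpha\,V\cdot\eta)$$
is negative for some $(V,\alpha)\in\C^n\times\C$.
\end{lem}
\begin{proof}
Choose a smooth function $h>0$ near $(-\infty,\max d_a]$, with $h'<0$, such that $h(x)=(2-x/d_a)/d_a$ near each $d_a$. We require the formula with the smallest $d_a$ to hold for all $x\leq\min d_a$. Such a function exists because the prescribed values $h(d_a)=1/d_a$ decrease with $d_a$. Put
$$N^2=|\tau|^2h(\mu/|\tau|^2),\qquad\kappa=\tau_2/N.$$
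Then $N$ extends to a smooth positive function of $\zeta\neq0$, homogeneous of degree one, and $\partial_\mu N<0$. There is $\epsilon_1>0$ such that $N^2=|\zeta|^2/d_b$ when $|\xi|<\epsilon_1|\zeta|$. We take
$$L=L_0-g,\qquad L_0=\log N-A\kappa^2,\qquad g=\tfrac14(\kappa/\kappa_0)^M,$$
choosing first $A$ large, then $\kappa_0$ small, and then $M$ large and even. By homogeneity we may assume $|\zeta|=1$. The constants below do not depend on $M$.

Where $\kappa\neq0$, let $\ell=\log|\kappa|=\log|\tau_2|-\log N$. For $|V|\leq1$ we have $\partial\ell(V)=V_2/(2\tau_2)+O(1)$ and $\ell''(V)=-|V_2|^2/(4\tau_2^2)+O(1)$. Therefore, if $|\partial\ell(V)|\geq c>0$,
\begin{equation}\label{gM}
\partial g(V)=Mg\,\partial\ell(V),\qquad g''(V)\geq(M^2-CM)\,g\,|\partial\ell(V)|^2.
\end{equation}

\emph{Case 1: $|\kappa|\leq\kappa_0$.} On $\{\kappa=0\}$ we have $L_0''(e_2)+2|\partial L_0(e_2)|^2\leq C-A/(2N^2)$, with $C$ independent of $A$. Fix $A$ so that this is negative. Then fix $\kappa_0$ so that the left hand side is negative for $|\kappa|\leq\kappa_0$, and $|\partial\ell(e_2)|\geq1$ for $0<|\kappa|\leq\kappa_0$. Since $g\leq1/4$ in this region, \eqref{gM} gives, for large $M$,
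$$\mathcal L(e_2,0)<-g''(e_2)+2|\partial g(e_2)|^2\leq0.$$

\emph{Case 2: $\zeta_1=0$.} For real $\alpha$ we have $\mathcal L(e_1,\alpha)=\mathcal L(e_1,0)+\alpha$, which takes negative values.

In the remaining cases $\zeta_1\neq0$. We take $\alpha=-\partial L(V)/\bar\zeta_1$, so that
\begin{equation}\label{red}
\mathcal L=L''(V)-\re\big(\overline{\partial L(V)}\,V\cdot\eta/\zeta_1\big).
\end{equation}

\emph{Case 3: $|\xi|<\epsilon_1$.} Take $V=e_1$. As a function of $\zeta_1$ alone, $L=f(|\zeta|^2)$, where
$$f(r)=\tfrac12\log(r/d_b)-c'r^{-1}-c''r^{-M/2},\qquad c',c''\geq0.$$
So $\partial L(e_1)=f'\bar\zeta_1$ and $L''(e_1)=f'+f''|\zeta_1|^2$. Since $\re\eta_1=1$, \eqref{red} gives $\mathcal L=f''|\zeta_1|^2<0$.

\emph{Case 4: $|\xi|\geq\epsilon_1$ and $|\kappa|\geq\kappa_0$.} Take $V=\xi$. The conditions on $\eta$ give $\xi\cdot\eta=\xi_1+i\tau_1$, so $|V\cdot\eta/\zeta_1|=1$. Moreover
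$$\im\partial\ell(\xi)=-d_b|\xi|^2\partial_\mu N/N\geq c>0.$$
Using \eqref{gM}, \eqref{red} and $g\geq1/4$, we find for large $M$
$$\mathcal L\leq L''(\xi)+|\partial L(\xi)|\leq C-(M^2-CM)\,g\,|\partial\ell(\xi)|^2<0.\qedhere$$
\end{proof}

\subsection{A polynomial bound}

\begin{lem}\label{poly}
There are $\epsilon_0,\varrho\in(0,1)$, depending only on $n$ and $D$, such that every family with {\rm(A1)--(A4)} satisfies $\|v^b(\cdot,\zeta)\|_{L^2(\mathcal O)}=O(|\zeta|^l)$ for some $l$.
\end{lem}
\begin{proof}
The function $f(x)=\log\log(1+e^x)$ is concave and satisfies
\begin{equation}\label{soft}
\begin{gathered}
f(x)\leq x\leq e^{f(x)},\qquad c/(1+x_+)\leq f'(x)\leq1,\\
|f''|\leq C(f')^2,\qquad|f'''|\leq C(f')^3.
\end{gathered}
\end{equation}
Fix $c_1\in(0,1)$ with $e^L\geq c_1|\zeta|$. For $\gamma\in(0,1)$ and $\lambda\geq s\geq1/\gamma$, put $\epsilon_0=c_1\gamma^2$ and
$$\psi=y_1+|y|^2+t^2-\gamma,\qquad\phi=L+f(\lambda\psi+\gamma L)+\log(\gamma/\lambda),$$
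$$\Psi=e^\phi+s\phi,\qquad S=e^\phi+s,\qquad K=\lambda f'(\lambda\psi+\gamma L),\qquad r=\frac1{K\sqrt S}.$$
These functions take the same values at equivalent pairs $(b,\zeta)$. We only consider $e^L\geq s$, with $s$ so large that (A1)--(A4) hold there. On $\mathcal C$, \eqref{soft} gives
\begin{equation}\label{low}
\phi\geq-C\lambda,\qquad e^\phi\geq\gamma e^L(\psi+\gamma L/\lambda),\qquad SK\leq\gamma e^L+s\lambda.
\end{equation}

Extend $v^b$ by zero outside $\mathcal C$. For each $(t,y)\in\mathcal C$ and $(b,\zeta)$, take the quadratic mean of $e^{-\Psi}v^b(\cdot,\zeta)$ over the ball with center $(t,y)$ and radius $r$. Let $\mathsf M$ be the supremum of these means. It is finite by (A2) and \eqref{low}. We claim that there is $\gamma$, depending only on $n$ and $D$, such that every family admits an $s$ with
\begin{equation}\label{claim}
\mathsf M\leq e^{s^3\lambda}\qquad\mbox{for all }\lambda\geq s.
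\end{equation}

The claim implies the lemma with $\varrho=\gamma/12$. Indeed, for large $|\zeta|$ choose $\lambda=4L/\gamma$. On the neighborhood $\{\psi\leq-\gamma/2\}$ of $\overline{\mathcal O}$ we then have $\phi\leq0$ and $\Psi\leq1$, and $r$ is comparable to $1/(\lambda\sqrt s)$. Covering $\mathcal O$ by balls of radius $r$ gives $\|v^b\|_{L^2(\mathcal O)}\leq Ce^{s^3\lambda}\leq C|\zeta|^{4s^3/\gamma}$.

Suppose that the claim is false. For $\gamma=1/k$ there is then a family such that, for every large $s$, \eqref{claim} fails for some $\lambda\geq s$. Choose $s$ so large that $s^{1/8}$ exceeds $k$, $\theta$, the constants $C$ in (A3) and \eqref{J}, and the frequency above which the assumptions hold. Choose $(t_k,y_k,b,\zeta_k)$ at which the mean is at least $\mathsf M/2$. We let $k\to\infty$ and pass to subsequences freely.

\emph{Step 1: location of the maximum.} The chosen ball contains a point where $e^{-\Psi}|v^b|\geq e^{s^3\lambda}/2$. By (A2) and \eqref{low}, we have $|\zeta_k|\geq s^2\lambda$, and $e^\phi\leq\epsilon_0|\zeta_k|$ at that point. Hence $\psi+\gamma L/\lambda\leq\gamma$ there. By (A1) this gives $|y|^2+t^2\leq4\gamma$, and by \eqref{soft} it gives $K\geq c/\gamma$.

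By \eqref{soft}, $1/K$ is uniformly Lipschitz in $(t,y)$. Since $r=o(1/K)$ at the center, the values of $K$ at the two points are comparable. From now on $S,K,r$ denote the values at the center. Using \eqref{low} again, we have
$$(t_k,y_k)\to0,\qquad S\to\infty,\qquad K\to\infty,\qquad\varepsilon:=SK/|\zeta_k|\to0.$$

\emph{Step 2: rescaling.} Write
$$(t,y)=(t_k,y_k)+rZ',\qquad\zeta=\zeta_k+|\zeta_k|S^{-1/2}Z'',$$
with $Z=(Z',Z'')\in\R^{1+n}\times\C^n$ and $Z'=(Z_t,Z_y)$. On bounded sets of $Z$, \eqref{soft} shows that the derivatives of $\phi$ of order $j=1,2,3$ are $O(S^{-j/2})$, and that the radius function is $r(1+o(1))$. Let $\Psi_k(Z)$ be the second order Taylor polynomial of $\Psi$ at $Z=0$. Its Hessian is bounded, and $\Psi-\Psi_k\to0$ locally uniformly.

Let $v_a^b$ be a component that carries a fixed fraction of the chosen mean, and put $w_k=e^{-\Psi_k}v_a^b/\mathsf M$. By the definition of $\mathsf M$, it satisfies the growth condition of Lemma \ref{bracket}. Apply (A4) with $\chi$ equal to $e^{-\Psi}$ on a ball $\{|Z'|<R\}$ and to zero elsewhere. For bounded $Z''$ we get
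$$\|(\bar\partial_{Z''}+\bar\partial_{Z''}\Psi_k)w_k\|_{L^2(|Z'|<R)}\leq C_RS^{-1/2}J(\zeta).$$
By \eqref{J}, the right hand side is $O(S^{-1/4}s^{1/8})=o(1)$ in $L^{4n}_{loc}(dZ'')$.

The linear part of $\Psi_k$ is the real part of an affine function that is holomorphic in $Z''$. After removing the bounded quadratic part, we may thus use the interior estimate
$$\|w(0)\|\leq C\|w\|_{L^2(B_1)}+C\|\bar\partial w\|_{L^{4n}(B_1)}$$
for functions of $Z''$ with values in $L^2(|Z'|<1)$. It shows that $\liminf\|w_k\|_{L^2(B_2)}>0$.

\emph{Step 3: the bracket condition.} Let $d=d_b/d_a$. Put $\iota=1$ if $d=1$, and $\iota=\varepsilon$ otherwise. Define
$$z=\zeta/|\zeta_k|,\qquad\omega=z+\varepsilon S^{-1/2}(\Theta_y+\nabla_{Z_y}\Psi_k),$$
$$p_0=\frac{\iota\sqrt S}{2\varepsilon}(\omega^2-d\,z^2)-\frac{\iota\theta}{2d_a|\zeta_k|}(\Theta_t+\partial_{Z_t}\Psi_k).$$
The second derivatives of $p_0$ are $O(S^{-1/2})$. For $d=1$ this uses the cancellation of the terms $z^2$. Multiplying the $a$-th component in (A3) by $-\iota r/(2d_a|\zeta_k|)$, we find that $p_0(Z,\partial_Z)w_k\to0$ in $L^2_{loc}$.

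Let $p_1,\dots,p_n$ be the affine polynomials corresponding to $\bar\partial_{Z''}+\bar\partial_{Z''}\Psi_k$. Apply Lemma \ref{bracket} with $A_k=S^{1/4}$, and evaluate everything at $(0,i\Xi_k)$. Put $\eta=\iota(\omega-d\,z)/\varepsilon$. Then
\begin{equation}\label{om}
|z|=1,\qquad\iota\omega=\iota d\,z+\varepsilon\eta,\qquad\re(\omega-z)=\varepsilon(e_1+o(1)).
\end{equation}
Also $n_0\leq C(1+|\eta|)$, and $n_1,\dots,n_n$ are bounded. The bound on $\re p_0$ gives
\begin{equation}\label{on}
\frac\iota\varepsilon\re(\omega^2-d\,z^2)=o(1+|\eta|).
\end{equation}
For $p=\bar\alpha p_0+\sum\overline{V_j}p_j$, the vector $\nabla_\Theta p$, written as a vector field, is
$$\mathsf Z=\overline V\cdot\bar\partial_{Z''}+\bar\alpha\big(\iota\omega\cdot\nabla_{Z_y}+o(1)\partial_{Z_t}\big).$$
The differential of $p$ in $Z$ is $\Psi_k''\mathsf Z+\bar\alpha\,\eta\cdot dZ''$. So \eqref{br} becomes
\begin{equation}\label{levi}
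\Psi_k''(\mathsf Z,\overline{\mathsf Z})+\re(\bar\alpha\,V\cdot\eta)\geq-o(1)\big(|V|^2+|\alpha|^2(1+|\eta|)^2\big).
\end{equation}

\emph{Step 4: the contradiction.} Suppose that $|\eta|\to\infty$. Take $V=\bar\eta/|\eta|$ and $\alpha=-R/|\eta|$. By \eqref{om}, $\alpha\iota\omega\to0$, so \eqref{levi} gives $C-R\geq0$ for every $R$. This is absurd. We may therefore assume that $\eta$ and $z$ converge, and we keep the same letters for their limits.

If $d\neq1$, then $\iota\omega\to0$, and \eqref{levi} gives $C|V|^2+\re(\bar\alpha\,V\cdot\eta)\geq0$ for all $V$ and $\alpha$. Hence $\eta=0$, that is, $\omega\to d\,z$. By \eqref{om}, $\re z=0$, so $z^2=-1$. Now \eqref{on} gives $d^2=d$, which is false.

If $d=1$, then $\omega\to z$, and \eqref{om}--\eqref{on} give $\re\eta=e_1$ and $\re(z\cdot\eta)=0$. Since $f$ is concave, we have, for real gradients and Hessians,
$$\nabla^2\Psi\leq S(\nabla^2\phi+\nabla\phi\otimes\nabla\phi),$$
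$$\nabla\phi=(1+\gamma f')\nabla L+K\nabla\psi,\qquad\nabla^2\phi\leq(1+\gamma f')\nabla^2L+K\nabla^2\psi.$$
In the variables $Z$, the term containing $\nabla^2\psi$ is $O(SKr^2)=O(1/K)$. Also $\sqrt SKr=1$ and $\gamma\to0$. Therefore
$$\limsup\Psi_k''(\mathsf Z,\overline{\mathsf Z})\leq L''(V)+|\partial L(V)+\alpha\bar z_1|^2,$$
with the derivatives of $L$ taken at $z$. By \eqref{levi}, $\mathcal L(V,\alpha)\geq0$ for all $(V,\alpha)$. This contradicts Lemma \ref{weight}.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{decay}}
Multiply $v^b$ by a cutoff in $\zeta$ that vanishes on a large ball. We regard the result as a function on $\C^n$ with values in $L^2(\mathcal O)^m$. Suppose that $v^b=O(|\zeta|^l)$ for every $b$, with $l\geq-1$. We show that the same holds with any non-integer $l'\in(l-\delta,l-\delta/2)$. Starting from Lemma \ref{poly}, finitely many such steps prove the proposition.

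By (A4), the $L^{4n}$ mean of $\bar\partial v^b$ on $\{R<|\zeta|<4R\}$ is $O(R^{l'-1})$. Let $\mathcal E$ be the fundamental solution of the Laplacian of $\C^n$, and let $\mathcal E_j=4\partial_{\zeta_j}\mathcal E$, which is homogeneous of degree $1-2n$. Put
$$\tilde v(\zeta)=\sum_j\int\big(\mathcal E_j(\zeta-\zeta')-T_j(\zeta,\zeta')\big)\,\partial_{\bar\zeta_j}v^b(\zeta')\,d\zeta'.$$
Here $T_j$ is the Taylor polynomial of $\mathcal E_j(\zeta-\zeta')$ at $\zeta=0$ of degree $\lfloor l'\rfloor$, and $T_j=0$ if $l'<0$. Sum over dyadic annuli in $\zeta'$, using H\"older's inequality where $|\zeta'|$ is comparable to $|\zeta|$. Since $l'>1-2n$ is not an integer, we get $\tilde v=O(|\zeta|^{l'})$. The difference $v^b-\tilde v$ is harmonic and has polynomial growth, so it is a polynomial.

Suppose that this polynomial is nonzero and has degree $k>l'$. Its leading part is $\mathcal P(\zeta)=\lim_{R\to\infty}R^{-k}v^b(R\zeta)$, and $\mathcal P$ is holomorphic by the bound on $\bar\partial v^b$. Write the $a$-th component of (A3) at the frequency $R\zeta$.

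If $d_a\neq d_b$, divide by $R^{k+2}$. In the limit $\zeta^2\mathcal P_a=0$, so $\mathcal P_a=0$.

If $d_a=d_b$, divide by $R^{k+1}$. Since $k\geq0$, the limit is $\zeta\cdot\nabla_y\mathcal P_a=0$. For real $\zeta$, the function $\mathcal P_a(\cdot,\zeta)$ is thus constant along segments of direction $\zeta$ in $B_\varrho$. A small neighborhood of any point of $B_\varrho$ can be moved into $B_\varrho\cap\{y_1<-|y|^2/2\}$ along an open set of real directions. By (A1), $\mathcal P_a$ vanishes on that neighborhood for these $\zeta$, hence for all $\zeta$.

So $\mathcal P=0$, a contradiction. It follows that $v^b=O(|\zeta|^{l'})$.\qed

\section{Completion of the proof of Theorem \ref{t3}}

It remains to prove Proposition \ref{local}. Let $x_0\in\partial B$. Take $\epsilon_0$ and $\varrho$ from Proposition \ref{decay}, and put $\epsilon=\epsilon_0/(4+\max d_a)$. By Lemma \ref{flat} there is $\kappa\in(0,1)$ such that $\Phi_*<-\kappa$ on $\{|x|,|y|\leq3,\ |x-y|\geq\epsilon\}$.

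Make the substitution $(t,x)\mapsto(r^2t,x_0+rOx)$, where $O$ is orthogonal and $Oe_1=\nabla\rho(x_0)$. It preserves $D$, multiplies the potentials by $r^2$ and multiplies $\Phi$ by $r^{-2}$. We keep the same notation for the rescaled objects. By the definition of $\Phi_*$, we can fix $r$ so small that $B_3\Subset\widetilde\Omega$, that $B$ contains $\{y_1<-|y|^2/2\}$, and that for $|x|,|y|\leq3$
$$\Phi<\epsilon^2\kappa,\qquad\Phi<-\kappa\quad\mbox{if }|x-y|\geq\epsilon.$$
Now fix any $t_0\in(0,T)$ and open intervals $I=(t_0-1/\theta,t_0+1/\theta)\Subset I'\Subset(0,T)$. For $t\in I'$, $|x|,|y|\leq3$ and small $h$, we have
\begin{equation}\label{Hb}
|H(t,y;t-h,x)|\leq\begin{cases}e^{\epsilon^2\kappa/h}&\mbox{always},\\ e^{-\kappa/h}&\mbox{if }|x-y|\geq\epsilon.\end{cases}
\end{equation}

Let $\chi\in C_0^\infty(B_3)$ equal $1$ on $B_2$. For a solution $u\in C^1(\overline{I'\times B_3})$ of $P_1u=0$, define on $I\times B_1$
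$$\mathcal Tu(t)=H(t,s)\chi u(s)+\int_s^tH(t,s')\,[P_1,\chi]u(s')\,ds',\qquad s\in I',\ s<t.$$
The function $[P_1,\chi]u$ is supported at distance at least $1$ from $B_1$, so the integral converges by \eqref{Hb}. By \eqref{semi} and Duhamel's formula, the result does not depend on $s$. So $\mathcal T$ is bounded from the $C^1$ norm to $L^\infty(I\times B_1)$. By \eqref{Heq} and \eqref{Hb}, $P_2\mathcal Tu=0$. By \eqref{cross} and Duhamel's formula, $\mathcal Tu=u$ for $y\in B$.

Apply Proposition \ref{cgo} with a matrix $q$ equal to $Q_1$ on $I'\times B_3$, and put
$$v^b(\cdot,\zeta)=(\mathcal Tu_\zeta^b-u_\zeta^b)/E_\zeta^b.$$
We check (A1)--(A4), after mapping $I$ affinely onto $(-1,1)$. Property (A1) has just been shown. Property (A4) follows from \eqref{dbar}, because $E_\zeta^b$ is holomorphic in $\zeta$ and its modulus is the same for equivalent pairs. Property (A3) follows from the equation
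\begin{equation}\label{last}
(\partial_t+d_b\zeta^2-D(\nabla_y+\zeta)^2+Q_2)v^b=(Q_1-Q_2)(\mathbf e_b+r_\zeta^b).
\end{equation}
For (A2), choose $t-s=\epsilon\kappa/|\zeta|$. For $s\leq s'\leq t$, the values of $u_\zeta^b$ and $\nabla u_\zeta^b$ at $(s',x)$ are bounded by
$$C|\zeta|\,|E_\zeta^b(t,y)|\,e^{(|x-y|+d_b\epsilon)|\zeta|}.$$
By \eqref{Hb}, the points with $|x-y|<\epsilon$ contribute at most $C|\zeta|e^{(2+d_b)\epsilon|\zeta|}$ to $v^b$. The other points contribute at most $C|\zeta|e^{(4-1/\epsilon+d_b\epsilon)|\zeta|}$. Since $\epsilon<1/4$, we get $|v^b|\leq e^{\epsilon_0|\zeta|}$ for large $|\zeta|$.

Proposition \ref{decay} now shows that $|\zeta|v^b\to0$ in $L^2$ of the set $\{|t-t_0|<\varrho/\theta\}\times B_\varrho$. In \eqref{last} take $\zeta=R(e_1+ie_2)$, so that $\zeta^2=0$, and let $R\to\infty$. On this set the left hand side tends to zero in the sense of distributions. Hence $(Q_1-Q_2)\mathbf e_b=0$ there, for every $b$.

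Neither $r$ nor $\varrho$ depends on $t_0$. So $Q_1=Q_2$ on $(0,T)\times B_\varrho$, which means that $x_0\in W$. This proves Proposition \ref{local} and Theorem \ref{t3}.\qed

\end{document}
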